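\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Eh}{\widehat{E}_2}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}

\title{Optimal Protection of the Right-Handed Neutrino Degeneracy by
Non-Holomorphic Modular $A_4$ Symmetry, with Resonant Leptogenesis at a Few TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a mass splitting non-holomorphic $A_4$ modular symmetry
can enforce between right-handed neutrinos (RHNs) when their couplings are
generic and their kinetic terms minimal. For any number of RHNs in any $A_4$
representations, a pair that forms a massive Dirac fermion at $\tau=i\infty$ is
either exactly degenerate or split at order $|q|^{\nu/3}$, where
$q=e^{2\pi i\tau}$ and $\nu=1$, $2$ or $4$. A triplet always gives $\nu=1$. We
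construct a type-I seesaw with three RHNs that attains the optimum $\nu=4$. With
all Majorana couplings equal to unity and ${\rm Im}\,\tau=2.5$, it has
$\Delta M/M=4\times10^{-9}$. The modulus is the only source of CP violation, and
the three-flavor baryon yield is proportional to the imaginary part of the
modular invariant $E_4^2E_6/(\Eh\,\eta^{24})$. The observed yield is obtained
for $M=3.9$--$5.4$~TeV. The previous type-I realization required
$M\simeq1.2\times10^3$~TeV and a ratio of $10^{-5}$ between its Majorana
couplings. For normal ordering the model predicts $\sin\delta_{\rm CP}=0$,
$\sum m_i=58.8$~meV and $m_{\beta\beta}=1.5$~meV.
\end{abstract}

\section{Introduction}

Oscillation experiments have established that neutrinos are massive and that
lepton flavors mix~\cite{NuFIT}, neither of which occurs in the Standard Model
(SM). The SM also fails to produce the baryon asymmetry of the Universe (BAU),
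whose measured yield is $Y_B\simeq8.7\times10^{-11}$~\cite{Planck}. Right-handed
neutrinos (RHNs) address both problems, through the type-I seesaw and
leptogenesis~\cite{FY}. A hierarchical RHN spectrum must lie above about
$10^9$~GeV~\cite{DI}. Resonant leptogenesis~\cite{Pilaftsis,PU} reaches the TeV
scale, but it requires two masses to agree to roughly one part in $10^8$. This
coincidence calls for an explanation.

Modular flavor symmetry~\cite{Feruglio} is a promising place to look for one.
Masses and Yukawa couplings become functions of a modulus $\tau$, and some of
them are exponentially small at moderately large ${\rm Im}\,\tau$~\cite{NPP}. In
the non-supersymmetric formulation of Qu and Ding~\cite{QD}, these functions
are polyharmonic Maa\ss\ forms.

Behera, Das and Mondal~\cite{BDM} recently used this formulation, with the RHNs
in an $A_4$ triplet, and proposed it as the origin of a quasi-degenerate
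spectrum. They reproduce the oscillation data and the BAU at an RHN mass of
$1.2\times10^3$~TeV. Their successful benchmark, however, has a ratio
$\beta_R/\gamma_R\simeq9\times10^{-6}$ between the two Majorana couplings. We
show below that this ratio supplies five of the seven orders of magnitude in the
splitting. It is therefore natural to ask whether the symmetry can supply all of
them.

In this work, we show that it can, with the same particle content and the same
rules for constructing the Lagrangian. We first classify the splittings that
arise for generic couplings near the cusp $\tau=i\infty$. Only the orders
$|q|^{1/3}$, $|q|^{2/3}$ and $|q|^{4/3}$ occur, whatever the number of RHNs, and
a triplet always gives the first. We then construct a model that attains the
last. Its baryon yield is given by the closed formula in Eq.~\eqref{eq:YB}, and
with equal Majorana couplings the observed value is reached at a few TeV. The
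classification and this realization of its optimum are our central results. All
numerical values follow from the formulas in the text, without a parameter scan.

Previously, Kang, Kim, Nomura and Okada~\cite{KKNO} used the cusp to obtain a
splitting of order $|q|^{1/3}\sim10^{-3}$ for a holomorphic $A_4$ triplet, in a
TeV-scale radiative seesaw with extra scalars. Granelli \emph{et
al.}~\cite{Granelli} studied pseudo-Dirac pairs protected by residual modular
symmetries. Near the cusp they found splittings of order $|q|^{1/3}$ for $T'$
and $|q|^{1/2}$ for $S_4'$, as well as pairs split only by electroweak effects.
Tapender and Verma~\cite{TV} reached $537$~GeV in a non-holomorphic scotogenic
model, using a ratio of about $10^{-10}$ between the Majorana couplings at their
best fit. Two ingredients of our construction are known. Missing singlet forms
have been used to produce texture zeros~\cite{Zhang,DJL}, and Fu and
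King~\cite{FK} split a Dirac pair by mixing it with a heavier RHN in a
two-Higgs-doublet model. Froggatt--Nielsen explanations of the degeneracy go back
at least to Ref.~\cite{PU}.

Sec.~\ref{sec:model} contains the classification and the model. The light
neutrinos are treated in Sec.~\ref{sec:nu} and the BAU in Sec.~\ref{sec:lepto}.
We conclude in Sec.~\ref{sec:summary}. The appendices collect the modular forms
and two technical derivations.

\section{Theoretical Framework}\label{sec:model}

\subsection{Non-Holomorphic Modular Symmetry}

We follow Ref.~\cite{QD} and write $\tau=x+iy$. A field of weight $k_\psi$
transforms as $\psi\to(c\tau+d)^{-k_\psi}R_\psi\,\psi$, where $R_\psi$ is a
representation of $\Gamma_3\simeq A_4$. Each mass or Yukawa operator is
multiplied by a polyharmonic Maa\ss\ form whose weight is the sum of the field
weights. We include every invariant term.

As in Ref.~\cite{QD}, the modulus is a fixed background and the kinetic terms
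are minimal, i.e.\ proportional to $(2y)^{-k_\psi}$. Canonical normalization then
multiplies a form of weight $k$ by $(2y)^{k/2}$. We also impose generalized CP
symmetry~\cite{gCP,QD}, so that all constant couplings are real.

The generator $T:\tau\to\tau+1$ acts on $\mathbf1$, $\mathbf1'$, $\mathbf1''$ as
$1$, $\omega$, $\omega^2$, with $\omega=e^{2\pi i/3}$, and on $\mathbf3$ as
${\rm diag}(1,\omega,\omega^2)$. Forms in $A_4$ representations have even weight.
The representations $\mathbf1$ and $\mathbf3$ occur at every even weight, whereas
the other two have gaps (App.~\ref{app:forms}):
\begin{equation}\label{eq:gaps}
\begin{aligned}
Y^{(k)}_{\mathbf1'}&\propto\eta^{8}\simeq q^{1/3}
 &&\text{exists only for } k=4,\,8,\,10,\,12,\dots,\\
Y^{(k)}_{\mathbf1''}&\propto\eta^{16}\simeq q^{2/3}
 &&\text{exists only for } k=8,\,12,\,14,\,16,\dots
\end{aligned}
\end{equation}
Here $\eta$ is the Dedekind function and $q=e^{2\pi i\tau}$. Our expansion
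parameter is
\begin{equation}
\xi\equiv|q|^{1/3}=e^{-2\pi y/3}.
\end{equation}
When counting powers of $\xi$, we hold fixed any prefactors that are powers of
$y$.

\subsection{Mass Splittings near the Cusp}\label{sec:class}

Consider any number of RHNs in any $A_4$ representations. Fields of even weight
have no mass terms with fields of odd weight, so the two sectors can be treated
separately. Assign the number $n=0,+1,-1$ to a field component with
$T$-eigenvalue $1,\omega,\omega^2$. At $\xi=0$ only the $(00)$ and $(+-)$ blocks
of the Majorana matrix survive, and $n$ is conserved. The first block gives
Majorana states of masses $|A_k|$. The second gives Dirac pairs, possibly
together with massless states.

We study a Dirac pair whose mass $B$ is non-zero at $\xi=0$. The entries that
violate $n$ are listed in Tab.~\ref{tab:blocks} for the case of singlets.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
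\hline
Block & $(++)$ & $(--)$ & $(0-)$ & $(0+)$\\ \hline
Form & $Y_{\mathbf1'}$ & $Y_{\mathbf1''}$ & $Y_{\mathbf1'}$ & $Y_{\mathbf1''}$\\ \hline
Order & $\xi$ & $\xi^2$ & $\xi$ & $\xi^2$\\ \hline
\end{tabular}
\caption{Majorana entries between $A_4$ singlets that violate $n$. An entry is
allowed only if its weight appears in Eq.~\eqref{eq:gaps}.}
\label{tab:blocks}
\end{table}

For generic couplings, the splitting of every such pair is
$\Delta M/M\propto\xi^\nu$ with a non-zero coefficient, where
\begin{equation}\label{eq:nu}
\nu=\begin{cases}
1 & \text{if the sector contains a triplet or an allowed $(++)$ entry},\\
2 & \text{otherwise, if a $(--)$ or $(0-)$ entry is allowed},\\
4 & \text{otherwise, if a $(0+)$ entry is allowed}.
\end{cases}
\end{equation}
If none of these holds, the Majorana matrix leaves the pair exactly degenerate
for all $\tau$.

To derive this, we first note that all entries of the $(00)$ and $(+-)$ blocks
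are independent parameters. Between two singlets, or between a singlet and a
triplet, there is a separate coupling for each such entry. Two different
triplets have three such entries, and they are controlled by the singlet,
symmetric and antisymmetric contractions. A single triplet has two entries and
the first two contractions. For generic couplings there are thus no further
degeneracies among the massive states, and the pair overlaps with every field of
$n=\pm1$ in its sector.

In the basis that diagonalizes these two blocks, let $\mu_\pm$ be the $(\pm\pm)$
entries of the pair, and let $X_{k\pm}$ be its entries with the $k$-th neutral
state. Degenerate perturbation theory (App.~\ref{app:pert}) gives, to second
order,
\begin{equation}\label{eq:master}
\Delta M=\left|\,\mu_++\mu_-^*+\sum_k
\frac{A_k\,(X_{k+}^2+X_{k-}^{*2})+2B\,X_{k+}X_{k-}^*}{B^2-A_k^2}\right|.
\end{equation}

Suppose first that the sector contains only singlets. An allowed $(++)$ entry
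contributes to $\mu_+$ at order $\xi$. No other term is of this order, so
$\nu=1$. Without such an entry, the terms of order $\xi^2$ are $\mu_-^*$ and the
sum over $X_{k-}^{*2}$. The former is linear in the $(--)$ couplings. The latter
is a quadratic form in the independent $(0-)$ couplings, with generically
non-zero coefficients $A_k/(B^2-A_k^2)$. They cannot cancel identically, so
$\nu=2$ if either type of entry is allowed. If only $(0+)$ entries remain, the
leading term is the sum over $X_{k+}^2$, and $\nu=4$. If these are absent too,
$n$ is conserved exactly.

Now suppose that the sector contains a triplet. Its own mass term includes
\begin{equation}\label{eq:triplet}
\frac{\beta}{3}\begin{pmatrix}
2Y_{3,1}&-Y_{3,3}&-Y_{3,2}\\ -Y_{3,3}&2Y_{3,2}&-Y_{3,1}\\ -Y_{3,2}&-Y_{3,1}&2Y_{3,3}
\end{pmatrix}
+\gamma\,Y_1\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{equation}
At every even weight there is a triplet form with $Y_{3,2}\simeq fq^{1/3}$ and
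$Y_{3,3}^*\simeq f'q^{1/3}$, where $f\neq0$ and $f'/f\geq0$
(App.~\ref{app:forms}). Vary $\beta$, and adjust $\gamma$ so that the $(+-)$ block
at $\xi=0$ stays fixed. The first-order term of Eq.~\eqref{eq:master} then
changes by
\begin{equation}
\delta(\mu_++\mu_-^*)=\tfrac23\,\delta\beta\,(p_+^2f+p_-^2f')\,q^{1/3},
\end{equation}
where $p_\pm$ are the real, non-zero overlaps of the pair with the $n=\pm1$
components of the triplet. This cannot vanish, so $\nu=1$ for generic $\beta$.
This completes the derivation of Eq.~\eqref{eq:nu}.

As a check, we apply the first-order term to the model of Ref.~\cite{BDM}, which
has Eq.~\eqref{eq:triplet} at weight $-2$ with $\beta/\gamma=\beta_R/\gamma_R\ll1$.
With $t=4\pi y/3$, we find
\begin{equation}
\frac{\Delta M}{M}\simeq\left|\frac{\beta_R}{\gamma_R}\right|
\frac{27}{8\pi^3}\,\frac{2+t+t^2/2}{y^3/3-0.291}\;\xi
=7.2\times10^{-3}\left|\frac{\beta_R}{\gamma_R}\right|
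\qquad(y=2.538).
\end{equation}
Their successful benchmark, BP3, has this value of $y$ and
$\beta_R/\gamma_R=9.1\times10^{-6}$. Our formula gives $6.5\times10^{-8}$, close
to the $6.4\times10^{-8}$ implied by their tabulated $\Delta M/\Gamma$ and Yukawa
matrix. Most of that degeneracy therefore comes from the coupling ratio. Without
such a ratio, and ignoring prefactors, $\xi^\nu=10^{-8}$ requires $y\simeq8.8$
for $\nu=1$, but only $y\simeq2.2$ for $\nu=4$.

\subsection{Model Framework}

By Eq.~\eqref{eq:nu}, $\nu=4$ needs at least one RHN in each of $\mathbf1$,
$\mathbf1'$ and $\mathbf1''$. Call their weights $k_1,k_2,k_3$. The $(0+)$ entry
requires $k_1+k_2\geq8$, and the absence of the $(++)$ entry requires $k_2\leq3$.
Hence $k_1\geq5$, and we take $(k_1,k_2)=(5,3)$. The $(0-)$ and $(--)$ entries
are then both absent for $k_3=1$. The full assignment is given in
Tab.~\ref{tab:fields}.

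\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Fields & $\overline L_\alpha$ & $e_{R\alpha}$ & $N_{R1}$ & $N_{R2}$ & $N_{R3}$ & $H$\\ \hline\hline
$SU(2)_L$ & 2 & 1 & 1 & 1 & 1 & 2\\ \hline
$U(1)_Y$ & $1/2$ & $-1$ & 0 & 0 & 0 & $1/2$\\ \hline
$A_4$ & $\mathbf1'$ & $\mathbf1''$ & $\mathbf1$ & $\mathbf1'$ & $\mathbf1''$ & $\mathbf1$\\ \hline
$k$ & 1 & $-1$ & 5 & 3 & 1 & 0\\ \hline
\end{tabular}
\caption{Gauge charges, $A_4$ representations and modular weights, with
$\alpha=e,\mu,\tau$.}
\label{tab:fields}
\end{table}

The charged-lepton Yukawa matrix is real and constant, and we diagonalize it by
orthogonal rotations. The complete neutrino Lagrangian is
\begin{align}\label{eq:L}
-\mathcal L_\nu={}&\overline L_\alpha\tilde H\left(b_\alpha\,\eta^8N_{R2}
+a_\alpha\,\Eh\,N_{R3}\right)\nonumber\\
&+M_0\left(\tfrac12c_1E_4E_6\,\overline{N^c_{R1}}N_{R1}
+c_2E_4\,\overline{N^c_{R2}}N_{R3}
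+c_3\,\eta^{16}\,\overline{N^c_{R1}}N_{R2}\right)+{\rm h.c.},
\end{align}
with real $a_\alpha$, $b_\alpha$ and $c_i$. The four remaining operators are
forbidden by Eq.~\eqref{eq:gaps}. The terms $N_{R1}N_{R3}$ and $N_{R2}N_{R2}$
would need $Y^{(6)}_{\mathbf1'}$, the term $N_{R3}N_{R3}$ would need
$Y^{(2)}_{\mathbf1''}$, and $\overline LN_{R1}$ would need
$Y^{(6)}_{\mathbf1''}$. The leading Yukawa coupling is the non-holomorphic form
$\Eh$, which has no counterpart in the holomorphic theory.

After canonical normalization, we use the three RHN phases to make the mass
matrix real, and absorb a common phase into the SM leptons. The Majorana and
Yukawa matrices become
\begin{equation}\label{eq:MR}
M_R=\begin{pmatrix}A&X&0\\X&0&B\\0&B&0\end{pmatrix},\qquad
Y_\nu=\left(\,0,\ e^{i\varphi}\hat b,\ \hat a\,\right),
\end{equation}
where $\hat a=2y|\Eh|\,a$ and $\hat b=(2y)^2|\eta^8|\,b$ are real column vectors,
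and
\begin{equation}
A=M_0(2y)^5|c_1E_4E_6|,\qquad B=M_0(2y)^2|c_2E_4|,\qquad X=M_0(2y)^4|c_3\eta^{16}|.
\end{equation}
The rephasing shifts the relative phase of the two Yukawa columns by
$\arg(M_{11}M_{23}/M_{12}^2)$, where $M_{ij}$ are the original entries. The only
remaining phase is therefore
\begin{equation}\label{eq:J}
\varphi=\arg(c_1c_2\,\cJ),\qquad
\cJ(\tau)\equiv\frac{E_4^2E_6}{\Eh\,\eta^{24}}
=\frac{e^{2\pi y}\,e^{-2\pi ix}}{1-3/(\pi y)}\,\bigl[1+\mathcal O(q)\bigr].
\end{equation}
The function $\cJ$ is modular invariant. It equals $-(q\,dj/dq)/\Eh$, where $j$
is Klein's invariant.

The eigenvalues of $M_R$ satisfy $(\lambda-A)(\lambda^2-B^2)=X^2\lambda$. For
comparable $c_i$ we have $A/B\simeq(2y)^3\gg1$, and the roots are
$M_{N_1}\simeq A$, $-M_{N_2}\simeq-B$ and $M_{N_3}\simeq B$. Since they sum to
$A$, the splitting is exactly
\begin{equation}\label{eq:DM}
\Delta M\equiv M_{N_2}-M_{N_3}=M_{N_1}-A=\frac{X^2M_{N_1}}{M_{N_1}^2-B^2}.
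\end{equation}
We write $M\equiv B$ for the mass of the pair and drop terms of relative size
$B^2/A^2\sim10^{-4}$. Then
\begin{equation}
\frac{\Delta M}{M}\simeq\frac{c_3^2}{|c_1c_2|}\,2y\,e^{-8\pi y/3},\qquad
r\equiv\frac{|\hat b|}{|\hat a|}\simeq\frac{|b|}{|a|}\,
\frac{2y\,e^{-2\pi y/3}}{1-3/(\pi y)}.
\end{equation}
In the combination that controls leptogenesis, the normalization factors $2y$
cancel:
\begin{equation}\label{eq:key}
r\,e^{i\varphi}\frac{M}{\Delta M}=\kappa\,\cJ(\tau),\qquad
\kappa\equiv\frac{c_1c_2}{c_3^2}\,\frac{|b|}{|a|}.
\end{equation}

\section{Neutrino Phenomenology}\label{sec:nu}

Inverting Eq.~\eqref{eq:MR} gives the light-neutrino mass matrix
\begin{equation}
m_\nu=-v^2\,Y_\nu M_R^{-1}Y_\nu^T
=-\frac{v^2}{M}\left[e^{i\varphi}\bigl(\hat a\hat b^T+\hat b\hat a^T\bigr)
+\frac{X^2}{AB}\,\hat a\hat a^T\right],
\end{equation}
where $v=174.1$~GeV. This matrix has rank two. The last term has relative size
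$1/|\kappa\cJ|\sim10^{-7}$ and can be dropped. What remains is a real matrix
multiplied by an unobservable phase.

Let $\rho=\hat a\cdot\hat b/(|\hat a||\hat b|)$. We choose $\rho>0$, using the
freedom $N_{R2}\to-N_{R2}$. The eigenvalues of $\hat a\hat b^T+\hat b\hat a^T$ are
$0$ and $|\hat a||\hat b|(\rho\pm1)$. For normal ordering, which we assume from
now on, this gives
\begin{equation}\label{eq:masses}
m_1=0,\qquad m_{3,2}=\frac{v^2}{M}|\hat a||\hat b|\,(1\pm\rho),\qquad
\rho=\frac{m_3-m_2}{m_3+m_2}.
\end{equation}
The mixing matrix is real, and the two massive states have opposite CP parities.

Conversely, any two masses and three mixing angles can be reproduced. If
$\mathbf U_2$ and $\mathbf U_3$ are the last two columns of a real mixing matrix,
we take, as in Ref.~\cite{GHHH},
\begin{equation}\label{eq:ab}
\hat a=\sqrt{\frac{M}{2v^2r}}\,\bigl(\sqrt{m_3}\,\mathbf U_3-\sqrt{m_2}\,\mathbf U_2\bigr),\qquad
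\hat b=\sqrt{\frac{Mr}{2v^2}}\,\bigl(\sqrt{m_3}\,\mathbf U_3+\sqrt{m_2}\,\mathbf U_2\bigr).
\end{equation}
A second solution follows from $\mathbf U_2\to-\mathbf U_2$. We use the first,
with the standard parametrization of the mixing matrix.

\subsection{Model predictions}

We adopt the NuFIT~6.1 best-fit values~\cite{NuFIT}, as in Ref.~\cite{BDM}:
\begin{gather}
\sin^2\theta_{12}=0.3088,\qquad\sin^2\theta_{23}=0.470,\qquad\sin^2\theta_{13}=0.02248,\nonumber\\
\Delta m^2_{21}=7.537\times10^{-5}~{\rm eV}^2,\qquad
\Delta m^2_{31}=2.511\times10^{-3}~{\rm eV}^2.
\end{gather}
The model requires $\delta_{\rm CP}=0$ or $180^\circ$. We take the second value,
which lies within $1\sigma$ of the fitted $212^{+26}_{-36}$ degrees. Then
$m_2=8.68$~meV, $m_3=50.11$~meV, $\rho=0.705$, and
\begin{equation}\label{eq:dirs}
\frac{a}{|a|}=(-0.350,\ 0.371,\ 0.860),\qquad
\frac{b}{|b|}=(0.073,\ 0.880,\ 0.469).
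\end{equation}
The mixing angles are thus accommodated rather than predicted. The absolute mass
observables are predicted:
\begin{equation}
\sum_im_i=58.8~{\rm meV},\qquad
m_{\beta\beta}=\bigl|m_2s_{12}^2c_{13}^2-m_3s_{13}^2\bigr|=1.5~{\rm meV}.
\end{equation}
The sum satisfies the $\Lambda$CDM bound $\sum m_i<64$~meV~\cite{DESI}. By
comparison, the Yukawa matrix listed for BP3 in Ref.~\cite{BDM} gives
$|(m_\nu)_{ee}|\simeq0.144$~eV. Since $m_3\geq|(m_\nu)_{ee}|$, that point has
$\sum m_i\gtrsim0.41$~eV and needs an extended cosmology.

\section{Resonant Leptogenesis}\label{sec:lepto}

Up to corrections of order $\Delta M/M$, the Yukawa couplings of the two lighter
mass eigenstates are
\begin{equation}
h_{\alpha2}=\frac{i}{\sqrt2}\bigl(e^{i\varphi}\hat b_\alpha-\hat a_\alpha\bigr),\qquad
h_{\alpha3}=\frac{1}{\sqrt2}\bigl(e^{i\varphi}\hat b_\alpha+\hat a_\alpha\bigr).
\end{equation}
It follows that
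\begin{equation}\label{eq:hh}
\begin{gathered}
h^*_{\alpha3}h_{\alpha2}=-\hat a_\alpha\hat b_\alpha\sin\varphi
-\tfrac i2\bigl(\hat a_\alpha^2-\hat b_\alpha^2\bigr),\\
(h^\dagger h)_{33,22}=\tfrac12\bigl(|\hat a|^2+|\hat b|^2\bigr)\pm\hat a\cdot\hat b\cos\varphi .
\end{gathered}
\end{equation}
Both widths are close to $\Gamma\equiv M|\hat a|^2/(16\pi)$.

We work in the regime $\Gamma\ll\Delta M\ll M$, which our benchmarks satisfy by a
wide margin. The self-energy contribution is then strongly enhanced, but it needs
no regulator, and ordinary Boltzmann equations apply~\cite{GGK,Review}. The
interference that reduces the washout of a nearly Dirac pair~\cite{BHJ} is also
negligible. The flavored CP asymmetry is~\cite{CRV}
\begin{equation}
\varepsilon_{i\alpha}=
\frac{{\rm Im}\bigl\{h^*_{\alpha i}h_{\alpha j}
\bigl[M_{N_j}(h^\dagger h)_{ij}+M_{N_i}(h^\dagger h)_{ji}\bigr]\bigr\}}
{8\pi(h^\dagger h)_{ii}}\,\frac{M_{N_i}}{M_{N_i}^2-M_{N_j}^2},
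\qquad\{i,j\}=\{2,3\}.
\end{equation}
The vertex term is smaller by a factor of order $\Delta M/M$. Inserting
Eq.~\eqref{eq:hh}, we find that the two states contribute with the same sign:
\begin{equation}\label{eq:eps}
\varepsilon_{i\alpha}=-\frac{(\hat a_\alpha^2-\hat b_\alpha^2)\,(\hat a\cdot\hat b)\sin\varphi}
{16\pi(h^\dagger h)_{ii}}\,\frac{M}{\Delta M}.
\end{equation}

Let $H_M=1.66\sqrt{g_*}\,M^2/M_{\rm Pl}$ be the Hubble rate at $T=M$, with
$g_*=106.75$. The washout parameters, summed over the pair, are
\begin{equation}\label{eq:K}
K_\alpha=\frac{(\hat a_\alpha^2+\hat b_\alpha^2)M}{8\pi H_M},\qquad
K\equiv\sum_\alpha K_\alpha=\frac{(m_2+m_3)(1+r^2)}{2r\,m_*},
\end{equation}
where $m_*=8\pi v^2H_M/M^2=1.07$~meV. For small $r$, Eqs.~\eqref{eq:eps}
and~\eqref{eq:K} have the same flavor dependence:
\begin{equation}\label{eq:sigma}
\varepsilon_{2\alpha}+\varepsilon_{3\alpha}=-\sigma K_\alpha,\qquad
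\sigma=2\rho\,r\sin\varphi\,\frac{H_M}{\Delta M}
=2\rho\,\kappa\,\frac{H_M}{M}\,{\rm Im}\,\cJ .
\end{equation}
The omitted terms are of order $r^2$. They are below $3\%$ in each flavor for our
benchmarks.

\subsection{Baryon yield}

At the relevant temperatures all SM Yukawa interactions are in equilibrium, so
the three charges $\Delta_\alpha=B/3-L_\alpha$ must be followed
separately~\cite{Abada,NNRR}. With $z=M/T$, decays and inverse decays give
\begin{align}
\frac{dY_{N_i}}{dz}&=-\frac{\Gamma_{N_i}}{H_M}\,z\,\frac{\cK_1(z)}{\cK_2(z)}
\bigl(Y_{N_i}-Y_N^{\rm eq}\bigr),\qquad
Y_N^{\rm eq}=\frac{45}{2\pi^4g_*}z^2\cK_2(z),\nonumber\\
\frac{dY_{\Delta_\alpha}}{dz}&=\sum_{i=2,3}\varepsilon_{i\alpha}\frac{dY_{N_i}}{dz}
-w(z)\,K_\alpha\sum_\beta C_{\alpha\beta}Y_{\Delta_\beta},\qquad
w(z)=\frac{6}{\pi^2}z^3\cK_1(z).\label{eq:BE}
\end{align}
Here $\cK_n$ are modified Bessel functions, and the washout term is normalized as
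in Ref.~\cite{BW}. The spectator matrix is
$C_{\alpha\beta}=\frac13\delta_{\alpha\beta}+\frac{20}{711}$
(App.~\ref{app:wash}). It has eigenvalue $33/79$ on the vector
$\mathbf e=(1,1,1)^T/\sqrt3$, and eigenvalue $1/3$ on the orthogonal plane.

We use the strong-washout approximation~\cite{BDP}, in which
\begin{equation}
\frac{dY_{N_i}}{dz}\simeq\frac{dY_N^{\rm eq}}{dz}=-\frac{15}{4\pi^2g_*}\,\frac{w(z)}{z}.
\end{equation}
Its relative error is of order $1/(Kz)$, and our benchmarks have $K>600$. Define
$\widehat K={\rm diag}(K_\alpha)$ and $G=\widehat KC$. Using Eq.~\eqref{eq:sigma}
and $G\mathbf e=\frac{33}{79}\widehat K\mathbf e$, Eq.~\eqref{eq:BE} becomes
\begin{equation}
\frac{dY_\Delta}{dz}=w(z)\,G\left[\frac{15\sigma}{4\pi^2g_*}\,\frac{79}{33}\,
\frac{\sqrt3\,\mathbf e}{z}-Y_\Delta\right].
\end{equation}
With $u(z)=\int_z^\infty w(z')\,dz'$, the integrating factor is $e^{-uG}$. We start
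the evolution at $z=3$ and integrate once by parts, which gives
\begin{equation}\label{eq:zbar}
Y_{B-L}=\frac{15\sigma}{4\pi^2g_*}\,\frac{79}{11}\,\frac1{\bar z},\qquad
\frac1{\bar z}\equiv\int_3^\infty\frac{dz}{z^2}\;\mathbf e^Te^{-u(z)G}\,\mathbf e .
\end{equation}
We have dropped the boundary term and any asymmetry present at $z=3$. Both are
multiplied by $e^{-u(3)G}$, which is of order $e^{-36}$ or less for our
benchmarks.

Sphalerons give $Y_B=\frac{28}{79}Y_{B-L}$. Inserting $\sigma$ from
Eq.~\eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:YB}
\boxed{\;Y_B=\frac{210}{11\pi^2g_*}\,\frac{H_M}{M}\,\frac{m_3-m_2}{m_3+m_2}\,
\frac{\kappa}{\bar z}\;{\rm Im}\,\cJ(\tau)
\simeq1.79\times10^{-17}\,\frac{M}{\rm TeV}\,\frac{\kappa\,{\rm Im}\,\cJ}{\bar z}\;}
\end{equation}
The yield is proportional to a CP-odd modular invariant that grows as
$e^{2\pi y}$. It is unsuppressed even though the light-neutrino sector conserves
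CP to one part in $10^7$.

The mixing angles enter only through $\bar z$, which can be bounded on both
sides. The matrix $G$ is similar to the positive symmetric matrix
$S=C^{1/2}\widehat KC^{1/2}$. Since $\mathbf e$ is an eigenvector of $C$, we have
$\mathbf e^Te^{-uG}\mathbf e=\mathbf e^Te^{-uS}\mathbf e$. This is an average of
$e^{-\lambda u}$ over the eigenvalues $\lambda$ of $S$, with non-negative weights.
Every eigenvalue is at least $\frac13\min K_\alpha$, and their weighted mean is
$\mathbf e^TS\mathbf e=11K/79$. Convexity of the exponential then gives
\begin{equation}\label{eq:sandwich}
\exp\left(-\tfrac{11}{79}K\,u\right)\leq\mathbf e^Te^{-uG}\mathbf e
\leq\exp\left(-\tfrac13\min_\alpha K_\alpha\;u\right).
\end{equation}
If $\min K_\alpha\geq75$ and $11K/79\leq96$, the integration in
App.~\ref{app:wash} yields
\begin{equation}\label{eq:zrange}
8.6<\bar z<11.9 .
\end{equation}

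\subsection{Benchmark points}

We set
\begin{equation}
c_1=c_2=c_3=1,\qquad |a|=|b|,
\end{equation}
so that $\kappa=1$ and no ratio of couplings is adjusted to produce the
degeneracy. The directions of $a$ and $b$ are those of Eq.~\eqref{eq:dirs}. Once
$\tau$ is chosen, Eq.~\eqref{eq:YB} fixes $M$, and Eq.~\eqref{eq:ab} then fixes
$|a|$.

Tab.~\ref{tab:bp} lists two points, both of which satisfy the conditions for
Eq.~\eqref{eq:zrange}. At BPA the BAU is reproduced for a mass between $3.9$ and
$5.4$~TeV, more than two hundred times below that of Ref.~\cite{BDM}. BPB uses
the modulus of their successful benchmark, and the required mass is more than
fifty times lower than theirs. At both points the asymmetry freezes out well
before the electroweak crossover, which occurs at $z>24$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
 & BPA & BPB\\ \hline\hline
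$\tau$ & $-0.25+2.5i$ & $-0.470+2.538i$\\ \hline
$\Delta M/M$ & $4.0\times10^{-9}$ & $3.0\times10^{-9}$\\ \hline
$M_{N_1}/M$ & $125$ & $131$\\ \hline
$r$ & $0.043$ & $0.040$\\ \hline
$(K_e,K_\mu,K_\tau)$ & $(78,\,89,\,472)$ & $(84,\,95,\,508)$\\ \hline
${\rm Im}\,\cJ$ & $1.07\times10^7$ & $2.53\times10^6$\\ \hline
$M$ (TeV) & $3.9$--$5.4$ & $16$--$23$\\ \hline
$|a|=|b|$ & $\simeq3\times10^{-6}$ & $\simeq7\times10^{-6}$\\ \hline
$\Delta M/\Gamma$ & $>1600$ & $>260$\\ \hline
\end{tabular}
\caption{Benchmarks with unit Majorana couplings that reproduce the oscillation
data and $Y_B=8.7\times10^{-11}$. The interval in $M$ reflects the analytic
bounds in Eq.~\eqref{eq:zrange}.}
\label{tab:bp}
\end{table}

These solutions involve no cancellation. A factor of ten in $\kappa$, arising
from the couplings or from a different normalization of the forms, is offset by a
shift in $y$ of about $(\ln10)/2\pi=0.37$. Relativistic and radiative corrections
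to the rates are known to be at the percent level in strong washout~\cite{BW}.
Using the broken-phase sphaleron factor $12/37$ would raise $M$ by $9\%$. Since
$Y_B\propto M$, such corrections shift the required mass but do not remove the
solution.

\subsection{Comments on stability}

The zeros of $M_R$ are filled by loops of leptons and Higgs bosons. At one
loop~\cite{RGE},
\begin{equation}
16\pi^2\,\frac{dM_R}{d\ln\mu}=(Y_\nu^\dagger Y_\nu)^TM_R+M_R\,Y_\nu^\dagger Y_\nu .
\end{equation}
Running down from a scale $\Lambda$ generates $(22)$ and $(33)$ entries, each of
size $M\,\hat a\cdot\hat b\,\ln(\Lambda/M)/(8\pi^2)$. By Eq.~\eqref{eq:master},
the splitting changes by at most
\begin{equation}
|\delta(\Delta M)|\leq\frac{4\rho r}{\pi}\,\Gamma\,\ln\frac{\Lambda}{M}<1.4\,\Gamma
\qquad(\Lambda\leq M_{\rm Pl}).
\end{equation}
This is below $1\%$ of $\Delta M$ at both benchmarks. Thermal contributions, of
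order $|\hat a|^2T^2/M$, are smaller than $\Gamma$ at freeze-out.

The heaviest state couples to leptons only through mixing, with
$h_{\alpha1}\simeq(X/A)\,[e^{i\varphi}\hat b_\alpha+(B/A)\hat a_\alpha]$. At the
benchmarks this gives $\Gamma_{N_1}/H(T=M_{N_1})<10^{-12}$ and a lifetime below
$10^{-5}$~s. It therefore never thermalizes and plays no cosmological role,
provided that it is not produced directly at reheating.

The assumption of minimal kinetic terms is essential. Modular invariance alone
permits other kinetic terms~\cite{CRR}, and a mixing of $N_{R2}$ with $N_{R3}$ of
order $\eta^8$ would split the pair at order $\xi$. The estimate above shows that
the interactions in Eq.~\eqref{eq:L} do not generate a harmful mixing, but its
absence at the cutoff is an input.

\section{Summary and Conclusion}\label{sec:summary}

We have classified the RHN mass splittings that non-holomorphic $A_4$ modular
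symmetry enforces for generic couplings and minimal kinetic terms. A pair that is
a massive Dirac fermion at the cusp is split at order $|q|^{1/3}$, $|q|^{2/3}$ or
$|q|^{4/3}$, or not at all. Triplets always fall in the first class, and adding
more RHNs cannot improve on the last.

Three RHNs in $\mathbf1$, $\mathbf1'$ and $\mathbf1''$, with weights $(5,3,1)$,
attain the optimum. With equal Majorana couplings and ${\rm Im}\,\tau=2.5$, the
fractional splitting is $4\times10^{-9}$ and is stable against lepton--Higgs
loops. The baryon yield is proportional to $(M/M_{\rm Pl})\,{\rm Im}\,\cJ(\tau)$
and takes its observed value at $M=3.9$--$5.4$~TeV, with no new fields besides
the RHNs and the modulus.

The vacuum value of $\tau$ and the overall neutrino Yukawa coupling, which is
comparable to that of the electron, remain inputs. We have not considered the
separate scalar sector responsible for the gravitational waves in
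Ref.~\cite{BDM}. The active--sterile mixing, $|\hat a|^2v^2/M^2\sim10^{-13}$, is
too small for collider searches, so the model must be tested at low energies. An
observation of $\sin\delta_{\rm CP}\neq0$, or of a non-zero lightest neutrino
mass, would exclude it.

\appendix

\section{Modular Yukawa couplings}\label{app:forms}

The forms in Eq.~\eqref{eq:L} are
\begin{equation}
\begin{gathered}
\eta=q^{1/24}\prod_{n\geq1}(1-q^n),\qquad
\Eh=1-\frac{3}{\pi y}-24q+\dots,\\
E_4=1+240q+\dots,\qquad E_6=1-504q+\dots
\end{gathered}
\end{equation}
We use two results of Ref.~\cite{QD}. At even weight $k\leq2$, the level-3
polyharmonic Maa\ss\ forms consist of one trivial singlet and one triplet. At
$k\geq4$, they are the holomorphic modular forms.

A holomorphic form in $\mathbf1'$ or $\mathbf1''$ vanishes at the cusp at least as
fast as $q^{1/3}$ or $q^{2/3}$, respectively. Since $\eta$ has no zeros, dividing
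by $\eta^8$ or $\eta^{16}$ gives a level-one form of weight $k-4$ or $k-8$. Such
forms exist exactly at weights $0,4,6,8,\dots$, which proves
Eq.~\eqref{eq:gaps}.

For triplets, $Y_3^{(2)}=(1,-6q^{1/3},-18q^{2/3})$ and
$Y_3^{(4)}=(1,6q^{1/3},54q^{2/3})$ at leading order. For $k\geq6$ we may use
$E_{k-2}Y_3^{(2)}$. In all these cases $f\neq0$ and $f'=0$. For $k\leq0$, the
lifting formula in Sec.~2.2 of Ref.~\cite{QD} gives
\begin{equation}
f=-\left(\frac{4\pi}{3}\right)^{k-1}(-k)!\;d_k,\qquad
\frac{f'}{f}=\frac{e^t\,\Gamma(1-k,t)}{(-k)!}>0,\qquad t=\frac{4\pi y}{3}.
\end{equation}
Here $d_k$ is the coefficient of $q^{1/3}$ in the Eisenstein triplet of weight
$2-k$, normalized to unit constant term. It is non-zero, because the second
component of that triplet is proportional to
$\sum_{n\equiv1\,({\rm mod}\,3)}\sigma_{1-k}(n)\,q^{n/3}$, where $\sigma_m$ is the
divisor sum. For $k=-2$ we have $d_k=6$, so $f=-81/(16\pi^3)$ and
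$f'/f=1+t+t^2/2$.

\section{Splitting of a Dirac pair}\label{app:pert}

By the Takagi factorization, the real quadratic form
$Q(\psi)={\rm Re}(\psi^TM_R\psi)$ on $\mathbb C^N\simeq\mathbb R^{2N}$ has
eigenvalues $\pm M_{N_i}$. We can therefore use perturbation theory for a real
symmetric matrix. At $\xi=0$, the pair spans the two-dimensional eigenspace with
eigenvalue $B$, whose unit vectors are
\begin{equation}
\psi=\frac{\zeta\,\mathbf n_++\zeta^*\,\mathbf n_-}{\sqrt2},\qquad|\zeta|=1,
\end{equation}
where $\mathbf n_\pm$ are its $n=\pm1$ members. The first-order shift of $Q$ is
$\frac12{\rm Re}[\zeta^2(\mu_++\mu_-^*)]$.

The real and imaginary parts of the $k$-th neutral component are eigendirections
with eigenvalues $A_k$ and $-A_k$. Their matrix elements with $\psi$ are
${\rm Re}\,s_k$ and $-{\rm Im}\,s_k$, where
$s_k=(X_{k+}\zeta+X_{k-}\zeta^*)/\sqrt2$. They contribute at second order
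\begin{equation}
\frac{({\rm Re}\,s_k)^2}{B-A_k}+\frac{({\rm Im}\,s_k)^2}{B+A_k}
=\frac{B|s_k|^2+A_k\,{\rm Re}\,s_k^2}{B^2-A_k^2}.
\end{equation}
The $\zeta$-dependent parts of $|s_k|^2$ and ${\rm Re}\,s_k^2$ are
${\rm Re}(X_{k+}X_{k-}^*\zeta^2)$ and
$\frac12{\rm Re}[(X_{k+}^2+X_{k-}^{*2})\zeta^2]$, respectively.

A term proportional to $\zeta^2$ violates $n$ by two units. Two insertions from
the $(\pm\pm)$ blocks violate it by zero or four units, so they cannot produce
such a term. The total shift is thus a constant plus
$\frac12{\rm Re}(\mu_{\rm eff}\zeta^2)$, where $\mu_{\rm eff}$ is the expression
between the bars in Eq.~\eqref{eq:master}. Its maximum and minimum differ by
$|\mu_{\rm eff}|$.

\section{Spectator matrix and washout integral}\label{app:wash}

Let $\Sigma=\sum_\alpha\mu_{L_\alpha}$, and measure charge densities in units of
$T^2/6$. With all Yukawa interactions in equilibrium, the sphaleron condition
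$9\mu_Q+\Sigma=0$ and hypercharge neutrality $6\mu_Q-2\Sigma+14\mu_H=0$ give
$\mu_Q=-\Sigma/9$ and $\mu_H=4\Sigma/21$. Since $B=12\mu_Q$ and
$L_\alpha=3\mu_{L_\alpha}-\mu_H$, we find
$\Delta_\alpha=-3\mu_{L_\alpha}-16\Sigma/63$. Inverting this relation,
\begin{equation}
\mu_{L_\alpha}+\mu_H=-\frac13\Delta_\alpha-\frac{20}{711}\sum_\beta\Delta_\beta,\qquad
B=\frac{28}{79}\sum_\beta\Delta_\beta .
\end{equation}
The first equation gives the matrix $C$.

The washout integral is
\begin{equation}
u(z)=\frac{6}{\pi^2}\left[(z^3+3z)\,\cK_0(z)+3z^2\cK_1(z)
+3\int_z^\infty\cK_0(z')\,dz'\right],
\end{equation}
as can be checked by differentiation. The last term is at most about one percent
of the total for $z\geq5$. Standard values of the Bessel functions give
$u(3)=1.48$ and the entries of Tab.~\ref{tab:u}.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|cccccccccc|}
\hline
$z$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14\\ \hline
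$10^3u$ & 505 & 267 & 135 & 66.1 & 31.4 & 14.6 & 6.63 & 2.97 & 1.31 & 0.570\\
$e^{-25u}$ & 0.000 & 0.001 & 0.034 & 0.192 & 0.456 & 0.695 & 0.847 & 0.929 & 0.968 & 0.986\\
$e^{-96u}$ & 0.000 & 0.000 & 0.000 & 0.002 & 0.049 & 0.247 & 0.529 & 0.752 & 0.882 & 0.947\\
\hline
\end{tabular}
\caption{The washout integral and the two bounding functions used with
Eq.~\eqref{eq:sandwich}.}
\label{tab:u}
\end{table}

Both exponentials increase with $z$, and the interval $[m,m+1]$ carries the
weight $1/m-1/(m+1)$ in Eq.~\eqref{eq:zbar}. For an upper bound we use $e^{-25u}$
at the right endpoints, and unity for $z>14$. For a lower bound we use $e^{-96u}$
at the left endpoints, including for the interval $z>14$. The two sums give
$0.0841<1/\bar z<0.1162$, from which Eq.~\eqref{eq:zrange} follows.

\end{document}
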